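\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Er}{\mathscr{E}}
\newcommand{\Ur}{\mathscr{U}}
\newcommand{\Vr}{\mathscr{V}}
\newcommand{\Wr}{\mathscr{W}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Optimal remainder for discrete Laplacians]{Optimal remainder and a criterion for the eigenvalue asymptotics of discrete Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

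\begin{document}

\begin{abstract}
We compare the eigenvalues of a magnetic discrete Laplacian with the ordered degrees. For simple trees we find the optimal remainder, up to absolute constants, for every degree sequence. The upper bound also holds for weighted trees and sparse graphs. Without sparseness, we characterize the first order asymptotics when the degrees grow regularly and the form-domain is that of the degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weyl's law describes the high eigenvalues of the Dirichlet Laplacian of a bounded open set $\Omega\subset\R^n$ by means of its volume:
\[\lambda_N\sim c_n\,(N/|\Omega|)^{2/n},\quad\mbox{as } N\to\infty.\]
Gol\'enia \cite{Go} discovered that, on a tree whose degree tends to infinity, this role is played by the degree sequence. In this paper we ask how accurately the degrees locate the eigenvalues, and on which graphs they do so.

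Let us describe the setting. A \emph{graph} $G=(\Vr,\Er,m,\theta)$ consists of a countably infinite set $\Vr$, a symmetric function $\Er:\Vr\times\Vr\to[0,\infty)$ vanishing on the diagonal, a weight $m:\Vr\to(0,\infty)$ and an antisymmetric phase $\theta:\Vr\times\Vr\to\R$. Its \emph{edges} are the pairs $\{x,y\}$ with $\Er(x,y)>0$. Each vertex is assumed to lie on finitely many edges. Connectedness is not required. We call $G$ \emph{simple} if $m=1$ and $\Er$ takes values in $\{0,1\}$. We work in $\ell^2(\Vr,m^2)$, where $\|f\|^2=\sum_x m^2(x)|f(x)|^2$, and we put
\[b(x,y):=\frac{\Er(x,y)}{m^2(x)},\qquad d_G(x):=\sum_y b(x,y),\qquad \Ac f(x):=\sum_y b(x,y)e^{\rmi\theta_{x,y}}f(y).\]
The magnetic Laplacian is $\Delta_{\Er,\theta}:=d_G-\Ac$. Given a potential $V:\Vr\to\R$, we consider
\[H:=\Delta_{\Er,\theta}+V=D-\Ac,\quad\mbox{where } D:=d_G+V,\]
on the space $\Cc_c(\Vr)$ of finitely supported functions. Our standing assumption is
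\begin{equation}\label{e:stand}
D\geq\max(1,d_G/2)\quad\mbox{and}\quad \{x,\ D(x)\le t\}\mbox{ is finite for all } t.
\end{equation}
If $V\geq0$ or $V=o(1+d_G)$, the first condition is achieved by adding a constant to $V$. We enumerate the vertices as $x_1,x_2,\ldots$ so that $d_j:=D(x_j)$ is non-decreasing. In all our statements $H$ is bounded from below and its Friedrichs extension has compact resolvent. Its eigenvalues, repeated according to multiplicity, are $\lambda_1\le\lambda_2\le\cdots$.

The main theorem of \cite{Go} concerns weighted trees such that $\inf d_G>0$ and
\begin{equation}\label{e:Go}
b(x,y)\le C_0\,d_G^{1-\varepsilon_0}(x),\quad\mbox{for some }\varepsilon_0\in(0,1)\mbox{ and all }x,y,
\end{equation}
together with their perturbations of size $o(1+d_G)$. It provides, for each $\varepsilon>0$, the form inequality
\begin{equation}\label{e:almost}
(1-\varepsilon)D-c_\varepsilon\le H\le(1+\varepsilon)D+c_\varepsilon,
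\end{equation}
and deduces that
\begin{equation}\label{e:weyl}
\lim_{N\to\infty}\lambda_N/d_N=1.
\end{equation}

This result has been extended in two directions. The first one is the class of graphs. Bonnefont, Gol\'enia and Keller \cite{BGK1} characterize \eqref{e:almost} for simple graphs by a property that they call almost sparseness. For weighted graphs, see \cite{BG}. The weaker inequality
\begin{equation}\label{e:form}
H\geq aD-\kappa\ \mbox{ on }\Cc_c(\Vr),\quad\mbox{for some } a\in(0,1) \mbox{ and } \kappa\geq0,
\end{equation}
expresses that $H$ and $D$ have the same form-domain. It holds, for instance, if $V\geq0$ and the isoperimetric constant is positive, and it is characterized geometrically in \cite{BGK1,BGKLM}. Under \eqref{e:form}, these works only place $\lambda_N/d_N$ asymptotically between two positive constants. We also mention the discrete cusps of \cite{GT}, for which the comparison operator is no longer the degree.

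The second direction is the remainder. For simple planar graphs with a locally finite embedding, $\theta=0$ and $V\geq0$, it is proved in \cite{BGK2} that
\begin{equation}\label{e:BGK}
|\lambda_N-d_N|\le(2+o(1))\sqrt{d_N}.
\end{equation}
A simple graph is \emph{$k$-sparse} if each finite set $W$ spans at most $k|W|/2$ edges. For such graphs the order $\sqrt{d_N}$ follows by optimizing $\varepsilon$ in \cite[Theorem 1.1]{BGK1}. These are the best general estimates we know of, even for trees.

The true remainder can be far smaller. It depends on the way the degrees are distributed around $d_N$. Fix $\gamma\in[0,1)$, the value $\gamma=0$ being the relevant one for simple graphs. Given $N\geq1$ and $s\geq0$, write $t_j:=|d_j-d_N|$ and
\begin{align*}
I^+_N(s)&:=\{j\geq N,\ t_j\le s\}, & J^+_N(s)&:=\{j<N,\ s(s+t_j)\le d_N^{1+\gamma}\},\\
I^-_N(s)&:=\{j\le N,\ t_j\le s\}, & J^-_N(s)&:=\{j>N,\ s(s+t_j)\le d_N^{1+\gamma}\}.
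\end{align*}
Let $r_N^\pm$ be the infimum of the numbers $s\geq d_N^\gamma$ such that
\begin{equation}\label{e:balance}
\sum_{j\in J_N^\pm(s)}\frac{d_N^{2\gamma}}{s+t_j}\le s\,|I_N^\pm(s)|.
\end{equation}
The right hand side increases with $s$. The left hand side is non-increasing and vanishes for $s^2>d_N^{1+\gamma}$. Hence \eqref{e:balance} holds for all $s>r_N^\pm$, and
\begin{equation}\label{e:range}
d_N^\gamma\le r_N^\pm\le d_N^{(1+\gamma)/2}.
\end{equation}
To motivate the definition, take $\gamma=0$. In order to move $\lambda_N$ by $s$, one has to move about $|I_N^\pm(s)|$ levels by $s$. In second order perturbation theory, a neighbor $x_j$ moves a level by about $1/(s+t_j)$. Our main result says that this count is exact up to constants.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item Assume \eqref{e:stand}. Suppose that there are $K\geq1$, $\gamma\in[0,1)$ and an orientation of the edges such that
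\begin{equation}\label{e:orient}
\sum_{y,\ x\to y}b(x,y)\le KD^\gamma(x)\quad\mbox{and}\quad\max_y b(x,y)\le KD^\gamma(x),
\end{equation}
for all $x\in\Vr$. Then \eqref{e:almost} holds, and there is $C$, depending only on $K$ and $\gamma$, such that
\begin{equation}\label{e:main}
-C\,r_N^-\le\lambda_N-d_N\le C\,r_N^+,\quad\mbox{for all } N\geq1.
\end{equation}
\item Take $\gamma=0$ and any non-decreasing sequence $(d_j)_{j\ge1}$ of positive integers tending to infinity. For each $N$ and each sign, there is a simple tree $T$ with degree sequence $(d_j)$ whose Laplacian satisfies
\begin{equation}\label{e:opt}
\pm\big(\lambda_N(\Delta_T)-d_N\big)\geq\tfrac14\,r_N^\pm-6.
\end{equation}
Moreover, given an infinite set of indices, there is a single such tree for which each of the two inequalities \eqref{e:opt} holds for infinitely many $N$ in this set.
\end{enumerate}
\end{theorem}

A weighted tree satisfying \eqref{e:Go} fulfills \eqref{e:orient} with $\gamma=1-\varepsilon_0$, as one sees by orienting the edges towards a root. Thus \eqref{e:range} already improves \eqref{e:weyl} to $\lambda_N=d_N+O(d_N^{1-\varepsilon_0/2})$, with no additional hypothesis. The perturbations allowed in \cite{Go} are treated in Proposition \ref{p:pertu}. A $k$-sparse graph has an orientation with out-degrees at most $\lceil k/2\rceil$, by Hakimi's theorem \cite{Hak} and compactness. Hence (a) applies to it with $\gamma=0$. For planar graphs one can take $K=3$.

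Taken together, (a) and (b) determine the largest value of $\pm(\lambda_N-d_N)$ among simple trees with prescribed degrees, up to absolute multiplicative and additive constants. For the top eigenvalue of a finite tree, the corresponding extremal problem is studied in \cite{BHL}. We have not optimized $C$, so \eqref{e:BGK} keeps the better constant when $r_N^\pm$ is of order $\sqrt{d_N}$. For degrees of power growth, on the other hand, the power $\sqrt{d_N}$ is replaced by the square root of a logarithm.

\begin{corollary}\label{c:power}
Assume \eqref{e:stand} and \eqref{e:orient} with $\gamma=0$. Suppose that $d_N=c_0N^\alpha+O(1)$, where $c_0,\alpha>0$. Then
\[\lambda_N=c_0N^\alpha+O\big(\sqrt{\log N}\big)\ \mbox{ if }\alpha\le1,\qquad \lambda_N=c_0N^\alpha+O(1)\ \mbox{ if }\alpha>1.\]
If $\alpha\le1$ and the $d_N$ are integers, there is a simple tree with these degrees such that
\[\liminf_{N\to\infty}\frac{\lambda_N-d_N}{\sqrt{\log N}}<0<\limsup_{N\to\infty}\frac{\lambda_N-d_N}{\sqrt{\log N}}.\]
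\end{corollary}

We next drop all sparseness beyond \eqref{e:form}. The relevant quantity is
\[q(x):=\sum_y\frac{b(x,y)\,b(y,x)}{D(x)D(y)}.\]
When $V=0$, it is the probability that the random walk on $G$ started at $x$ is back at $x$ after two steps. We use two conditions on the degrees:
\begin{align}
\label{e:G1}&\mbox{there is an integer $p$ such that $d_{pN}\geq2d_N$ for all large $N$,}\\
\label{e:G2}&\mbox{$d_{N'}/d_N\to1$ whenever $N\to\infty$ and $N'/N\to1$.}
\end{align}
Both hold if $(d_N)$ is regularly varying of positive index, e.g., if $d_N\sim c_0N^\alpha$.

\begin{theorem}\label{t:crit}
Assume \eqref{e:stand} and \eqref{e:form}. Consider the following assertions, as $N\to\infty$:
\[{\rm (i)}\ \ \frac1N\sum_{j\le N}q(x_j)\to0,\qquad{\rm (ii)}\ \ \frac1N\sum_{j\le N}\Big|\frac{\lambda_j}{d_j}-1\Big|\to0,\qquad{\rm (iii)}\ \ \frac{\lambda_N}{d_N}\to1.\]
\begin{enumerate}
\item One always has {\rm(iii)} $\Rightarrow$ {\rm(ii)} $\Rightarrow$ {\rm(i)}.
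\item Under \eqref{e:G1}, {\rm(i)} and {\rm(ii)} are equivalent. Under \eqref{e:G1} and \eqref{e:G2}, all three assertions are equivalent.
\item If $G$ is simple, then {\rm(i)} holds. If in addition $d_N=c_0N^\alpha+O(N^{\alpha/2})$ with $c_0,\alpha>0$, then $\lambda_N=d_N+O(\sqrt{d_N})$.
\end{enumerate}
\end{theorem}

In particular, for a simple graph with regularly growing degrees, the equality of the form-domains is enough for \eqref{e:weyl}. This covers graphs on which \eqref{e:almost} is false, see Proposition \ref{p:ex}. The optimality of the condition on the weights was left open in \cite{Go}. Under \eqref{e:form}, \eqref{e:G1} and \eqref{e:G2}, assertion (i) is the exact condition for \eqref{e:weyl}. Note that it does not involve the magnetic field. Remark \ref{r:G} shows why conditions on the degrees are needed.

Our approach avoids comparing $H$ with one multiplication operator on the whole space. For each $N$, we apply a Hardy inequality only to the edges that are far from the energy $d_N$. The other edges are handled by counting eigenvalues with a Hilbert--Schmidt norm, as in the Birman--Schwinger bound \cite[Section XIII.3]{RS}. For finite matrices, the use of this norm to compare two spectra goes back to \cite{HW}, and relative versions are given in \cite{LM}. The closeness of Laplacian eigenvalues and degrees in finite networks is discussed in \cite{ZCY}.

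The paper is arranged as follows. Section \ref{s:gen} collects the tools. Theorem \ref{t:main} and Corollary \ref{c:power} are proved in Section \ref{s:surround}. Section \ref{s:dense} contains the proof of Theorem \ref{t:crit} and examples. Section \ref{s:pertu} deals with perturbations. An appendix states the matrix inequality that we borrow.

\vskip1mm
\noindent\textbf{Notation:} Functions on $\Vr$ are identified with multiplication operators. Inequalities between operators are meant in the form sense, on $\Cc_c(\Vr)$ unless another subspace is named. We write $\N^*:=\{1,2,\ldots\}$, $[n]:=\{1,\ldots,n\}$, and $X\asymp Y$ when $X/Y$ stays between two positive constants. A sign $\sigma\in\{+,-\}$ is identified with $\pm1$. For a simple tree $T$, $\Delta_T$ is the Laplacian with $\theta=0$.

\section{General properties}\label{s:gen}

\subsection{A Hardy inequality along the edges}
Given a set $F$ of edges, let $\Ac_F$ be the operator obtained from $\Ac$ by keeping only the edges of $F$. An oriented edge $x\to y$ has \emph{tail} $x$ and \emph{head} $y$. An orientation splits the degree as $d_G=d_{\rm in}+d_{\rm out}$, where $d_{\rm out}(x):=\sum_{y,\,x\to y}b(x,y)$. The next lemma is an edge by edge form of the Hardy inequality of \cite{Go}. Orientations are used in a similar way in \cite{Hay}.

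\begin{lemma}\label{l:hardy}
Let $F$ be a set of oriented edges, with tails in $X$ and heads in $Y$. For all $\tau>0$,
\[\pm\Ac_F\le\tau^{-1}d_{\rm out}\bone_X+\tau\,d_{\rm in}\bone_Y.\]
\end{lemma}
\begin{proof}
For $f\in\Cc_c(\Vr)$, summing over the edges $x\to y$ of $F$, we have
\[|\langle f,\Ac_Ff\rangle|\le2\sum\Er(x,y)|f(x)||f(y)|\le\sum\Er(x,y)\big(\tau^{-1}|f(x)|^2+\tau|f(y)|^2\big).\qedhere\]
\end{proof}

With $\tau=1$ and \eqref{e:stand}, we get
\begin{equation}\label{e:A2D}
\pm\Ac\le d_G\le2D.
\end{equation}

\subsection{Min-max principle and counting}
Suppose that $H$ is bounded from below. Since $\Cc_c(\Vr)$ is a form core for the Friedrichs extension, the min-max values are
\[\lambda_N=\inf_{\Lc\subset\Cc_c(\Vr),\ \dim\Lc=N}\ \ \sup_{f\in\Lc,\ \|f\|=1}\langle f,Hf\rangle.\]
They tend to infinity if and only if the resolvent is compact, and they are then the eigenvalues, e.g., \cite[Section 4.5]{Da}. This is the case under \eqref{e:form}. Note that if $H\geq\mu$ on a subspace of codimension at most $N-1$ in $\Cc_c(\Vr)$, then $\lambda_N\geq\mu$.

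All our upper bounds on the remainder come from the following statement.

\begin{proposition}\label{p:count}
Assume \eqref{e:stand} and \eqref{e:form}. Fix $N\geq1$, a sign $\sigma$, $s,M>0$ and $\delta\in(0,1)$. Set
\[I:=I_N^\sigma(s),\qquad \Ur:=\{x_j,\ j\in I\mbox{ or }\sigma(j-N)<0\},\qquad u(x_j):=Ms+t_j.\]
Suppose that the edges with both ends in $\Ur$ are split into a set $F$ and a finite set $F'$, such that
\begin{equation}\label{e:count}
-\sigma\Ac_F\le(1-\delta)u\ \mbox{ on }\Cc_c(\Ur)\quad\mbox{and}\quad 2\sum_{\{x,y\}\in F'}\frac{b(x,y)b(y,x)}{u(x)u(y)}<\delta^2|I|.
\end{equation}
Then $\sigma(\lambda_N-d_N)\le(M+2)s$.
\end{proposition}
\begin{proof}
The operator $B:=u^{-1/2}\Ac_{F'}u^{-1/2}$ is self-adjoint and of finite rank. Computing in the orthonormal basis $(\bone_{\{x\}}/m(x))_x$, we see that the second condition reads $\tr B^2<\delta^2|I|$. So $B$ has at most $|I|-1$ eigenvalues of modulus at least $\delta$. Let $\Lc$ be the space of those $f\in\Cc_c(\Ur)$ for which $u^{1/2}f$ is orthogonal to the corresponding eigenvectors. Its codimension in $\Cc_c(\Ur)$ is at most $|I|-1$. On $\Lc$ we have $-\sigma\Ac_{F'}\le\delta u$, hence $-\sigma\Ac\le u$.

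Next, $\sigma(d_j-d_N)\le2s-t_j$ for all $x_j\in\Ur$. Indeed, the left hand side is $t_j\le s$ if $j\in I$, and $-t_j$ otherwise. Adding the two estimates gives
\[\sigma(H-d_N)\le(M+2)s\quad\mbox{on }\Lc.\]
If $\sigma=+$, then $|\Ur|=N-1+|I|$ and $\dim\Lc\geq N$. If $\sigma=-$, then $|\Vr\setminus\Ur|=N-|I|$ and $\Lc$ has codimension at most $N-1$ in $\Cc_c(\Vr)$. In both cases the min-max principle gives the result.
\end{proof}

\subsection{Sequences of power growth}
We shall need the size of $I_N^\pm$ in the model case.

\begin{lemma}\label{l:power}
Suppose that $d_j=c_0j^\alpha+O(j^\beta)$, with $c_0>0$ and $0\le\beta<\alpha$. Let $R\geq1$. There is $L_0\geq1$ such that
\[|I_N^\pm(t)|\asymp1+N^{1-\alpha}t,\]
uniformly for $N$ large and $L_0N^\beta\le t\le Rd_N$.
\end{lemma}
\begin{proof}
There is $C_1\geq2$ such that $t_j\le Rd_N$ forces $j\le C_1N$. For $1\le j\le C_1N$, we have
\[t_j=c_0|j^\alpha-N^\alpha|+O(N^\beta)\quad\mbox{and}\quad|j^\alpha-N^\alpha|\asymp N^{\alpha-1}|j-N|.\]
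Choose $L_0$ so that the error term is at most $t/2$. Then $t_j\le t$ implies $|j-N|\le C_2N^{1-\alpha}t$. Conversely, $t_j\le t$ follows from $|j-N|\le c_2N^{1-\alpha}t$, where $c_2>0$ is small and in particular satisfies $c_2N^{1-\alpha}Rd_N<N$.
\end{proof}

\section{Surrounding the eigenvalues}\label{s:surround}

\subsection{The estimate of the remainder}
We apply Lemma \ref{l:hardy} with three values of $\tau$, according to the position of an edge relative to the energy $d_N$.

\begin{proof}[Proof of Theorem \ref{t:main} (a)]
By hypothesis, $d_{\rm in}\le2D$ and $d_{\rm out}\le KD^\gamma$. Lemma \ref{l:hardy}, applied to all the edges with $\tau=\varepsilon/4$, gives
\[\pm\Ac\le\frac\varepsilon2D+\frac{4K}\varepsilon D^\gamma\le\varepsilon D+c_\varepsilon,\]
where $c_\varepsilon$ depends only on $\varepsilon$, $K$ and $\gamma$. This is \eqref{e:almost}. In particular, \eqref{e:form} holds and $|\lambda_N-d_N|\le d_N/2+c_{1/2}$.

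Fix $N$ and a sign $\sigma$. Set
\[d:=d_N,\quad h:=d^\gamma,\quad L:=16(K+2),\quad M:=L^2,\quad s:=2r_N^\sigma.\]
If $h/d>L^{-2}$, then $d$ is bounded in terms of $K$ and $\gamma$, and the previous estimate suffices since $r_N^\sigma\geq1$. So assume that $h/d\le L^{-2}$. Then $h\le s\le d$ by \eqref{e:range}, and \eqref{e:balance} holds at $s$.

Let $I$, $\Ur$ and $u$ be as in Proposition \ref{p:count}. We regard $t(x_j):=t_j$ and $v:=s+t\le u$ as functions on $\Ur$. Call $x_j\in\Ur$ \emph{near} if $j\in I\cup J_N^\sigma(s)$ and \emph{far} otherwise. There are finitely many near vertices. They satisfy $t\le\max(s,hd/s)\le d$, so that
\begin{equation}\label{e:near}
D\le2d\quad\mbox{and}\quad D^\gamma\le2h\quad\mbox{at near vertices.}
\end{equation}
A far vertex satisfies $hd<sv$. Since $ht\le sv$ as well, we obtain
\begin{equation}\label{e:far}
D\le d+t\le\frac{2sv}h\quad\mbox{and}\quad D^\gamma\le\frac hd(d+t)\le\frac{2sv}d\quad\mbox{at far vertices.}
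\end{equation}

Let $F'$ be the set of edges joining two near vertices. The other edges inside $\Ur$ form $F=F_1\cup F_2\cup F_3$. Here $F_1$ consists of the edges with far tail and near head, $F_2$ of those with near tail and far head, and $F_3$ of those with two far ends. We use Lemma \ref{l:hardy} with $\tau=Ls/d$, $\tau=h/(Ls)$ and $\tau=\sqrt{h/d}$, respectively. By \eqref{e:near} and \eqref{e:far},
\begin{align*}
\pm\Ac_{F_1}&\le\frac{2Kv}L\,\bone_{\rm far}+4Ls\,\bone_{\rm near},\\
\pm\Ac_{F_2}&\le2KLs\,\bone_{\rm near}+\frac{4v}L\,\bone_{\rm far},\\
\pm\Ac_{F_3}&\le(K+2)\sqrt{h/d}\,(d+t)\,\bone_{\rm far}\le(K+2)\Big(Ls+\frac{2v}L\Big)\bone_{\rm far}.
\end{align*}
In the last step we used $\sqrt{hd}\le\sqrt{sv}\le Ls+v/L$ and $t\sqrt{h/d}\le v/L$. Summing up,
\[\pm\Ac_F\le\frac{Ms}8\,\bone_{\rm near}+\Big(\frac{Ms}{16}+\frac v4\Big)\bone_{\rm far}\le\frac u2.\]

It remains to estimate the sum over $F'$. For an edge $x\to y$ of $F'$, we have $b(y,x)\le2Kh$ and $u(y)\geq Ms$. Moreover $d_{\rm out}(x)\le2Kh$. Using $h\le s$ and \eqref{e:balance}, we infer
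\[2\sum_{\{x,y\}\in F'}\frac{b(x,y)b(y,x)}{u(x)u(y)}\le\frac{8K^2}{Ms}\sum_{j\in I\cup J_N^\sigma(s)}\frac{h^2}{s+t_j}\le\frac{16K^2}M|I|<\frac{|I|}4.\]
Thus \eqref{e:count} holds with $\delta=1/2$, and $\sigma(\lambda_N-d_N)\le2(M+2)r_N^\sigma$.
\end{proof}

\subsection{The case of trees}
In this subsection $\gamma=0$ and $(d_j)$ is as in Theorem \ref{t:main} (b). We put $d_0:=0$. The trees are built on the vertex set $\N^*$, the vertex $j$ receiving the degree $D(j):=d_j$.

Given a forest $F$ on $[n]$, a vertex $j$ is \emph{free} if its degree in $F$ is less than $d_j$. The forest is \emph{admissible} if no vertex $j$ has degree larger than $d_j$ and if each component contains a free vertex. A graph \emph{extends} $F$ if the subgraph that it induces on $[n]$ is $F$. A \emph{completion} of $F$ is a tree on $\N^*$ with degrees $(d_j)$ that extends $F$.

\begin{lemma}\label{l:complete}
Each admissible forest on $[n]$, $n\geq1$, has an admissible extension on some $[n']$, $n'>n$, in which the vertices of $[n]$ lie in one component and none of them is free. Consequently it has a completion.
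\end{lemma}
\begin{proof}
Choose $z>n$ with $d_z>n$. Join $z$ to one free vertex of each component. Then attach new pendant vertices $z+1,\ldots,n'$ to the vertices of $[n]$ until none of the latter is free. Leave $n+1,\ldots,z-1$ isolated. The new forest is admissible because $z$ is free. Repeating this step indefinitely and taking the union, we obtain a completion.
\end{proof}

The next lemma moves $\lambda_N$ by means of a finite family of stars.

\begin{lemma}\label{l:stars}
Let $F_0$ be an admissible forest on $[n_0]$, $n_0\geq0$. Let $\sigma$ be a sign and let $N\geq1$ satisfy $d_N\geq3d_{n_0}$. Then $F_0$ has an admissible extension $F$ such that, for every completion $T$ of $F$,
\[\sigma\big(\lambda_N(\Delta_T)-d_N\big)\geq r_N^\sigma/4-6.\]
\end{lemma}
\begin{proof}
Write $d:=d_N$ and note that $N>n_0$. If $r_N^\sigma\le4$, we set $s:=0$ and use no star. Otherwise we set $s:=r_N^\sigma-1>3$, $I:=I_N^\sigma(s)$ and $J:=J_N^\sigma(s)$. Then \eqref{e:balance} fails, that is,
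\[\sum_{j\in J}\frac1{s+t_j}>s|I|.\]
Each term lies in $[s/d,1/s]$, and $1/s\le s/4$. Hence we can select greedily disjoint sets $J_k\subset J$, for $k\in I$, such that
\[\frac s4\le\sum_{j\in J_k}\frac1{s+t_j}\le\frac s2.\]
In particular $|J_k|\le d/2$. As $J\neq\emptyset$, we have $s^2\le d$. So all $j\in I\cup J$ satisfy $t_j\le d/s\le d/3$, and thus $d_j\geq2d/3$. It follows that $I\cup J$ is disjoint from $[n_0]$ and that $|J_k|<d_k$. We join each $k\in I$ to the vertices of $J_k$. This produces disjoint stars with free centers.

In both cases, let $F$ be the forest on $[n]$ formed by $F_0$, the stars and isolated vertices, where $n$ is large. It is admissible. Put $\mu:=d+\sigma s/4$. To each $k$ with $n_0<k\le n$ and $\sigma(k-N)\geq0$, we associate a function $f_k$. If $k$ is the center of a star, we take
\[f_k:=\bone_{\{k\}}-\sigma\sum_{j\in J_k}w_j\bone_{\{j\}},\quad\mbox{where } w_j:=\frac1{t_j+s/4}.\]
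Since $\sigma(d_j-\mu)=-1/w_j$ for $j\in J_k$, we get
\begin{equation}\label{e:fk}
\sigma\langle f_k,(D-\Ac_F-\mu)f_k\rangle=t_k-\frac s4+\sum_{j\in J_k}w_j\geq0.
\end{equation}
Otherwise $k$ is isolated in $F$ and $t_k\geq s$. We then take $f_k:=\bone_{\{k\}}$, and \eqref{e:fk} holds with an empty sum. The $f_k$ are supported in distinct components of $F$, away from $[n_0]$. Let $T$ be a completion of $F$. As $s/4\geq r_N^\sigma/4-1$, it is enough to prove that $\sigma(\lambda_N(\Delta_T)-\mu)\geq-5$.

Suppose that $\sigma=-$. The forms of $\Delta_T$ and $D-\Ac_F$ agree on $\Cc_c([n])$. On $\Cc_c([n_0])$, we have $\Delta_T\le2d_{n_0}\le2d/3\le\mu$. By \eqref{e:fk}, $\Delta_T\le\mu$ on the span of $\Cc_c([n_0])$ and $f_{n_0+1},\ldots,f_N$. Therefore $\lambda_N(\Delta_T)\le\mu$.

Suppose that $\sigma=+$. Take $n$ so large that $R:=d_n\geq4(d+s)+4$. Orient $T$ towards a root, so that $d_{\rm out}\le1$. Each edge of $T$ that is not in $F$ has an end outside $[n]$. We apply Lemma \ref{l:hardy} to these edges, with $\tau=1/4$ if the tail is in $[n]$, and with $\tau=4/R$ otherwise. Since $D\geq R$ outside $[n]$, this gives
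\[\Ac-\Ac_F\le4\,\bone_{[n]}+\frac4RD+\frac12D\,\bone_{[n]^c}.\]
Hence, with respect to the decomposition $\Cc_c([n])\oplus\Cc_c([n]^c)$,
\[\Delta_T\geq\Big(\Big(1-\frac4R\Big)D-\Ac_F-4\Big)\oplus\Big(\frac R2-4\Big).\]
The second block is at least $\mu-5$. On each $f_k$, the first block is at least $\mu-4(d+s)/R-4\geq\mu-5$. For a center $k$, this follows from \eqref{e:fk} and from $D\le d+s$ on the star. For an isolated $k$, it follows from $d_k\geq\mu$. Thus $\Delta_T\geq\mu-5$ on the span of $f_N,\ldots,f_n$ and $\Cc_c([n]^c)$. This space has codimension $N-1$, so $\lambda_N(\Delta_T)\geq\mu-5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (b)]
For the first statement, use Lemma \ref{l:stars} with $n_0=0$, and then Lemma \ref{l:complete}. For the second one, apply in turn Lemma \ref{l:stars} and the extension step of Lemma \ref{l:complete}, infinitely often. Alternate the signs, and choose each time a large enough $N$ in the given set. The union of these forests is a completion of each of them.
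\end{proof}

\subsection{The logarithmic remainder}
We now compute $r_N^\pm$ for sequences of power growth.

\begin{proof}[Proof of Corollary \ref{c:power}]
By Theorem \ref{t:main}, it suffices to show that $r_N^\sigma=O(1)$ if $\alpha>1$ and that $r_N^\sigma\asymp\sqrt{\log N}$ if $\alpha\le1$. We use Lemma \ref{l:power} with $\beta=0$ and $R=1$. Let $N$ be large, $d:=d_N$, $\rho:=N^{1-\alpha}$ and $L_0\le s\le d^{1/4}$. The right hand side of \eqref{e:balance} is comparable to $s+\rho s^2$. With $\nu(t):=|I_N^{-\sigma}(t)|-1$ and $t_*:=d/s-s$, the left hand side equals
\[\Sigma:=\frac{\nu(t_*)}{s+t_*}+\int_0^{t_*}\frac{\nu(t)}{(s+t)^2}\,dt.\]
For $t\le t_*$, we have $\nu(t)\le\nu(s+t)\le C(1+\rho(s+t))$. Hence $\Sigma\le C'(1+\rho\log N)$.

If $\alpha>1$, then $\Sigma$ is bounded, and \eqref{e:balance} holds when $s$ is a large constant. If $\alpha\le1$, then $\rho\geq1$, and $\nu(t)\geq c\rho t$ on the interval $[d^{1/4},d^{1/2}]\subset[s,t_*]$. So $\Sigma\asymp\rho\log N$, while the right hand side is comparable to $\rho s^2$. Therefore \eqref{e:balance} holds when $s$ is a large multiple of $\sqrt{\log N}$, and fails when $s$ is a small one.
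\end{proof}

\section{Comparison of eigenvalues without sparseness}\label{s:dense}

\subsection{From return probabilities to eigenvalues}
We begin with a quantitative form of the criterion.

\begin{proposition}\label{p:log}
Assume \eqref{e:stand}, and \eqref{e:form} with $\kappa=0$. Set $S_n:=\sum_{j\le n}q(x_j)$. For all $n\geq N\geq1$,
\begin{equation}\label{e:log}
\frac{S_N}{18N}\le\frac1N\sum_{j\le N}\Big|\log\frac{\lambda_j}{d_j}\Big|\le\frac3a\bigg(\frac{d_N}{d_n}+\sqrt{\frac{S_n}N}\bigg).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{e:A2D} and \eqref{e:form}, $P:=D^{-1/2}\Ac D^{-1/2}$ extends to a bounded self-adjoint operator with $-2\le P\le1-a$. In the orthonormal basis $e_j:=\bone_{\{x_j\}}/m(x_j)$, we have
\[\langle e_j,Pe_j\rangle=0\quad\mbox{and}\quad\|Pe_j\|^2=q(x_j).\]
Set $\Gamma:=(1-P)^{-1}$, so that $1/3\le\Gamma\le1/a$. The closed form of $H$ is $\langle D^{1/2}f,(1-P)D^{1/2}f\rangle$ on the domain of $D^{1/2}$. So the Friedrichs extension has inverse $D^{-1/2}\Gamma D^{-1/2}$, and the numbers $1/\lambda_j$ are the eigenvalues of $\Gamma^{1/2}D^{-1}\Gamma^{1/2}$.

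Let $\Pi$ be the orthogonal projection onto the span of $e_1,\ldots,e_n$. Let $\Gamma_n$ and $D_n$ be the compressions of $\Gamma$ and $D$ to this space, and let $\mu_1\geq\cdots\geq\mu_n$ be the eigenvalues of $D_n^{-1/2}\Gamma_nD_n^{-1/2}$. They are also the non-zero eigenvalues of $\Gamma^{1/2}\Pi D^{-1}\Gamma^{1/2}$. Since $\Gamma_n\geq1/3$ and $\Pi D^{-1}\le D^{-1}\le\Pi D^{-1}+1/d_n$, the min-max principle yields
\begin{equation}\label{e:mu}
\frac1{3d_j}\le\mu_j\le\frac1{\lambda_j}\le\mu_j+\frac1{ad_n},\quad\mbox{for } j\le n.
\end{equation}

For the lower bound, take $n=N$. Jensen's inequality gives $\log\langle g,\Gamma g\rangle\geq\langle g,(\log\Gamma)g\rangle$ for unit vectors $g$. We sum it over an orthonormal eigenbasis of $\Gamma_N$. As $-\log(1-t)\geq t+t^2/18$ on $[-2,1)$, we obtain
\[\sum_{j\le N}\log\frac{d_j}{\lambda_j}\geq\sum_{j\le N}\log(d_j\mu_j)=\log\det\Gamma_N\geq\sum_{j\le N}\langle e_j,(\log\Gamma)e_j\rangle\geq\frac{S_N}{18}.\]

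For the upper bound, we apply \eqref{e:GN} with $X=D_n^{-1}$ and $Y=\Gamma_n$. Since $|\log t|\le3|t-1|$ for $t\geq1/3$, and $\Gamma-1=\Gamma P$,
\[\sum_{j\le n}\log^2(d_j\mu_j)\le\tr\big((\log\Gamma_n)^2\big)\le9\sum_{j\le n}\|\Pi\Gamma Pe_j\|^2\le\frac9{a^2}S_n.\]
For $j\le N$, \eqref{e:mu} gives $0\le\log(d_j/\lambda_j)-\log(d_j\mu_j)\le3d_N/(ad_n)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit} (a) and (b)]
Adding $\kappa/(1-a)$ to $V$, we may assume that $\kappa=0$. Indeed, this multiplies $q(x_j)$ and $\lambda_j/d_j-1$ by factors that stay between two positive constants. It preserves \eqref{e:G2}, and also \eqref{e:G1} with $p^2$ in place of $p$. Now $a\le\lambda_j/d_j\le3$, so $|\lambda_j/d_j-1|$ and $|\log(\lambda_j/d_j)|$ are comparable.

The implication (iii) $\Rightarrow$ (ii) is clear, and (ii) $\Rightarrow$ (i) follows from the first inequality in \eqref{e:log}. Assume (i) and \eqref{e:G1}. Take $n=p^lN$ in \eqref{e:log}, with $l$ fixed. The upper limit of the right hand side, as $N\to\infty$, is at most $3\cdot2^{-l}/a$. Since $l$ is arbitrary, we get (ii).

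Assume finally (ii) and \eqref{e:G2}, and let $\varepsilon>0$. The set of $j$ such that $|\lambda_j/d_j-1|>\varepsilon$ has density zero. So for large $N$ there are $N'\le N\le N''$ outside this set, with $N'/N\to1$ and $N''/N\to1$. By monotonicity, $(1-\varepsilon)d_{N'}\le\lambda_N\le(1+\varepsilon)d_{N''}$. This gives (iii).
\end{proof}

\subsection{The case of simple graphs}
Here $b(x,y)b(y,x)=1$ on every edge, and $x$ has at most $2D(x)$ neighbors.

\begin{proof}[Proof of Theorem \ref{t:crit} (c)]
Attributing each edge to its end of smaller index, we find
\[\sum_{j\le N}q(x_j)\le2\sum_{j\le N}\frac{d_G(x_j)}{d_j^2}\le4\sum_{j\le N}\frac1{d_j}=o(N).\]
This is (i). For the remainder, set $R:=2(1+\kappa)/a$, and let $L_0$ be given by Lemma \ref{l:power} with $\beta=\alpha/2$. Let $N$ be large, $d:=d_N$ and $s:=L_0N^{\alpha/2}$, so that $s^2\asymp d$. We check the hypotheses of Proposition \ref{p:count} with $\delta:=a/2$ and a large constant $M\geq1$.

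Let $\Wr:=\{x_j\in\Ur,\ t_j>Rd\}$, and let $F$ be the set of edges with both ends in $\Wr$. The other edges inside $\Ur$ form a finite set $F'$. If $\sigma=+$, then $\Wr$ is empty. If $\sigma=-$, then $D=d+t$ on $\Wr$, where $t(x_j):=t_j$. Applying \eqref{e:form} to $\bone_\Wr f$, we obtain
\[\Ac_F\le\big((1-a)(d+t)+\kappa\big)\bone_\Wr\le(1-a/2)\,t\,\bone_\Wr\le(1-\delta)u.\]

Attribute each edge of $F'$ to an end at which $u$ is smallest. Such an end satisfies $t\le Rd$, so it has at most $2(R+1)d$ neighbors. By Lemma \ref{l:power}, for all $\xi\geq0$, the number of $j$ with $t_j\le\min(\xi,Rd)$ is at most $C(1+\xi/s)|I|$. Hence
\begin{align*}
\sum_{\{x,y\}\in F'}\frac1{u(x)u(y)}&\le\sum_{j,\ t_j\le Rd}\frac{2(R+1)d}{(Ms+t_j)^2}\\
&\le4C(R+1)\,d\,|I|\int_0^\infty\frac{1+\xi/s}{(Ms+\xi)^3}\,d\xi\le\frac{4C(R+1)d}{Ms^2}\,|I|.
\end{align*}
Since $s^2\asymp d$, \eqref{e:count} holds for some $M$ independent of $N$ and $\sigma$. We conclude that $|\lambda_N-d_N|\le(M+2)s$.
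\end{proof}

We give an example that is out of reach of the criteria based on \eqref{e:almost}.

\begin{proposition}\label{p:ex}
Let $G$ be the simple graph on $\N^*$ in which $j<k$ are neighbors when $k\le2j$. Take $V=0$. For every phase $\theta$, one has $\lambda_N=3N/2+O(\sqrt N)$. However, for $\theta=0$, \eqref{e:almost} fails for all $\varepsilon<1/3$.
\end{proposition}
\begin{proof}
Orient each edge towards its smaller end. Then $d_{\rm in}(j)=j$ and $d_{\rm out}(j)=\lfloor j/2\rfloor$, so $d_j=\lfloor3j/2\rfloor$. Lemma \ref{l:hardy} with $\tau=1/\sqrt2$ bounds $\Ac$ by the function $j\mapsto\sqrt2\,j$. Thus \eqref{e:form} holds with $a=1-2\sqrt2/3$ and $\kappa=1$, and Theorem \ref{t:crit} (c) applies.

Now let $\theta=0$ and let $f$ be the characteristic function of the clique $\{n,\ldots,2n\}$. Then $\langle f,\Ac f\rangle=n\|f\|^2$ and $\langle f,Df\rangle\le3n\|f\|^2$. So \eqref{e:almost} would give $n\le3\varepsilon n+c_\varepsilon$ for all $n$.
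\end{proof}

\begin{remark}\label{r:G}
Consider the disjoint union, over $i\geq1$, of $k_i\geq1$ copies of the complete graph on $2^i$ vertices, with $\theta=0$ and $V=2^i+1$ on these copies. Then $H\geq D/2$ and {\rm(i)} holds. On each copy, $D=2^{i+1}$ and the eigenvalues are $2^i+1$ and $2^{i+1}+1$. Let $n_i:=\sum_{l<i}k_l2^l$. For $n_i<j\le n_i+k_i$, we get $\lambda_j\le2^i+1$ and $d_j=2^{i+1}$. If $k_i\geq n_i$ for all $i$, then {\rm(ii)} fails. So {\rm(i)} alone does not imply {\rm(ii)}. If $k_i=1$ for all $i$, then \eqref{e:G1} holds and {\rm(iii)} fails. So \eqref{e:G2} cannot be omitted.
\end{remark}

\section{Perturbation theory}\label{s:pertu}

It remains to cover the perturbed trees of \cite{Go}.

\begin{proposition}\label{p:pertu}
Let $G=(\Vr,\Er,m,\theta)$ and $V$ be as in Theorem \ref{t:main} (a). Let $(\Vr,\Er',m,\theta)$ be another graph and $V':\Vr\to\R$. Suppose that
\begin{equation}\label{e:pertu}
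|V'(x)-V(x)|+\frac2{m^2(x)}\sum_y|\Er'(x,y)-\Er(x,y)|\le\varphi(D(x)),\quad\mbox{for all } x\in\Vr,
\end{equation}
where $\varphi:[0,\infty)\to[0,\infty)$ is concave, non-decreasing and $\varphi(t)=o(t)$ at infinity. Then $H':=\Delta_{\Er',\theta}+V'$ is bounded from below and its Friedrichs extension has compact resolvent. Moreover, there is $C$ such that, for $N$ large,
\[-C\big(r_N^-+\varphi(d_N)\big)\le\lambda_N(H')-d_N\le C\big(r_N^++\varphi(d_N)\big).\]
\end{proposition}
\begin{proof}
The form of $\Delta_{\Er,\theta}$ is $\frac12\sum_{x,y}\Er(x,y)|f(x)-e^{\rmi\theta_{x,y}}f(y)|^2$. So \eqref{e:pertu} gives $\pm(H'-H)\le\varphi(D)$. By concavity and monotonicity, $\varphi(D)\le\varphi(d_N)(1+D/d_N)$. By \eqref{e:almost}, $D\le2H+2c_{1/2}$. Set $\eta:=2\varphi(d_N)/d_N$, which is less than $1$ for $N$ large. We obtain
\[(1-\eta)H-C_1\varphi(d_N)\le H'\le(1+\eta)H+C_1\varphi(d_N),\]
where $C_1:=1+2c_{1/2}$. This proves the first two claims. Since $\lambda_N=O(d_N)$, the min-max principle gives $|\lambda_N(H')-\lambda_N|\le C_2\varphi(d_N)$. We conclude with \eqref{e:main}.
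\end{proof}

\begin{remark}
Suppose only that the left hand side of \eqref{e:pertu} is $o(D(x))$. For each $\varepsilon>0$, it is then at most $\varepsilon D(x)+\kappa_\varepsilon$ for some $\kappa_\varepsilon\geq0$, and one can take $\varphi(t):=\inf_\varepsilon(\varepsilon t+\kappa_\varepsilon)$. Hence Proposition \ref{p:pertu} contains the asymptotics of the main theorem of \cite{Go} in their full generality, and adds a remainder.
\end{remark}

\appendix
\section{The Gelfand--Naimark inequality}

Let $\mu_1(X)\geq\cdots\geq\mu_n(X)$ denote the eigenvalues of a Hermitian $n\times n$ matrix $X$. The following classical result is \cite[Theorem III.4.5]{Bh}, applied to the singular values of $Y^{1/2}X^{1/2}$. See also \cite{LM}.

\begin{theorem}
Let $X$ and $Y$ be positive definite $n\times n$ matrices. Then the vector $\big(\log\mu_j(X^{1/2}YX^{1/2})-\log\mu_j(X)\big)_{j\le n}$ is majorized by $\big(\log\mu_j(Y)\big)_{j\le n}$.
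\end{theorem}

Since $t\mapsto t^2$ is convex, it follows that
\begin{equation}\label{e:GN}
\sum_{j\le n}\log^2\frac{\mu_j(X^{1/2}YX^{1/2})}{\mu_j(X)}\le\tr\big((\log Y)^2\big).
\end{equation}

\end{document}
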